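\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\lrin}[1]{\stackrel{#1}{\longleftrightarrow}}
\newcommand{\tl}{\widetilde\lambda_c}

\title{A short proof of sharpness for Poisson-Boolean percolation with unbounded radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of sharpness for Poisson-Boolean percolation on $\bbR^d$ when the radius distribution has a finite moment of order $4d-3$. That is, we show that
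\begin{itemize}
\item percolation begins at the same intensity as the crossing of large annuli;
\item above this intensity, the percolation probability obeys the mean-field lower bound.
\end{itemize}
Duminil-Copin, Raoufi and Tassion obtained both statements from a moment of order $5d-3$, using randomized algorithms. Our argument uses no algorithm and no discretization of the process. It counts, with and without weights, the balls through which the cluster of the origin leaves a domain, and compares the two counts by the FKG inequality.
\end{abstract}

\section{Introduction}

\paragraph{Definition of the model}
Poisson-Boolean percolation, which goes back to Gilbert \cite{Gil}, concerns the connectivity of a random union of balls; see \cite{MR} for an introduction. Let $d\ge2$. Write $\B_r^x$ for the closed Euclidean ball of $\bbR^d$ with center $x$ and radius $r$, and $\B_r:=\B_r^0$. Let $\mu\neq\delta_0$ be a probability measure on $\bbR_+$. (Any finite measure can be normalized by changing the intensity.) We identify a pair $(z,R)\in\bbR^d\times\bbR_+$ with the ball $b=\B_R^z$, and put $m:=dz\otimes\mu$. Under $\bbP_\lambda$, the random collection of balls $\eta$ is a Poisson point process of intensity $\lambda m$. We always assume that $\mu$ has a finite $d$-th moment, without which the balls cover the whole space \cite{Hal}.

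\paragraph{Main result}
For disjoint $X,Y\subset\bbR^d$, write $X\lr Y$ if the union of the balls of $\eta$ contains a continuous path from $X$ to $Y$. Set
\[
\theta_r(\lambda):=\bbP_\lambda[0\lr\partial\B_r],\qquad \theta(\lambda):=\lim_{r\to\infty}\theta_r(\lambda),
\]
and consider the two critical intensities
\[
\lambda_c:=\inf\{\lambda:\theta(\lambda)>0\},\qquad
\tl:=\inf\Big\{\lambda:\inf_{r>0}\bbP_\lambda[\B_r\lr\partial\B_{2r}]>0\Big\}.
\]
By the work of Gou\'er\'e \cite{Gou} (see also \cite{GT}), the finite $d$-th moment ensures that
\begin{equation}\label{eq:nontrivial}
0<\tl\le\lambda_c<\infty.
\end{equation}
Renormalization gives a precise picture of the regime $\lambda<\tl$ \cite{Gou,GT,DRT}. Sharpness is the assertion that this regime extends up to $\lambda_c$.

\begin{theorem}[Sharpness]\label{thm:main}
Let $d\ge2$ and suppose that
\begin{equation}\label{eq:moment}
\int_{\bbR_+}R^{4d-3}\,\mu(dR)<\infty.
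\end{equation}
Then $\lambda_c=\tl$, and there is $c>0$ such that $\theta(\lambda)\ge 1-e^{-c(\lambda-\lambda_c)}$ for all $\lambda\ge\lambda_c$.
\end{theorem}

By concavity, this gives the mean-field bound $\theta(\lambda)\ge c'(\lambda-\lambda_c)$ on every bounded interval $[\lambda_c,\Lambda]$. (As $\theta\le1$, a linear bound can only be meant on such intervals.) Theorem~\ref{thm:main} therefore contains the main theorem of Duminil-Copin, Raoufi and Tassion \cite{DRT}, which requires a moment of order $5d-3$.

For bounded radii, sharpness is classical \cite{MR}, and Ziesche \cite{Zie} gave a short proof by adapting the method of Duminil-Copin and Tassion \cite{DCT}. In the plane, Ahlberg, Tassion and Teixeira \cite{ATT} proved it under the minimal moment assumption. The proof in \cite{DRT}, valid for unbounded radii in all dimensions, applies the OSSS inequality \cite{OSSS} to a discretization of the process. That inequality was later used by Last, Peccati and Yogeshwaran \cite{LPY} for bounded grains, and by Caicedo and Kolesnikov \cite{CK} for weighted connection models, which include the Boolean model when the volumes have all exponential moments. Dembin and Tassion \cite{DT} proved $\lambda_c=\tl$ for all but countably many power laws with a finite $d$-th moment, a range which includes tails too heavy for \eqref{eq:moment}. They apply the method of \cite{DCT,Zie} to truncated radii, and combine it with a Talagrand inequality and a dynamic renormalization. We show here that this method can be run directly on the untruncated model.

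\paragraph{Strategy of the proof of Theorem~\ref{thm:main}}
We establish the following differential inequality.

\begin{lemma}\label{lem:diff}
Under \eqref{eq:moment}, there is $c_1>0$ such that for all $r>0$ and $\lambda>\tl$,
\[
\theta_r'(\lambda)\ge c_1\,(1-\theta_r(\lambda)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Integrating from $\tl$ and letting $r\to\infty$ gives $\theta(\lambda)\ge1-e^{-c_1(\lambda-\tl)}$ for $\lambda\ge\tl$. Thus $\lambda_c\le\tl$, and equality follows from \eqref{eq:nontrivial}.
\end{proof}

As in \cite{DCT,Zie}, Lemma~\ref{lem:diff} reduces to a uniform lower bound on a quantity $\varphi(S)$, which counts the balls through which the cluster of the origin leaves a domain $S$. The difficulty with unbounded radii is that a ball of radius $R$ offers about $R^{d-1}$ places from which a path can continue. The usual argument then only bounds from below a weighted count $\psi(S)$. Our main observation is that $\psi(S)\le C\varphi(S)$ above $\tl$. Indeed, a cluster which comes within distance $R$ of the complement of $S$ can be extended, at a cost polynomial in $R$, so that it leaves $S$ nearby.

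The idea of replacing a large ball by a connection of polynomial probability, found above $\tl$ with the help of rotation invariance, is due to \cite{DRT}. There it serves to compare influences with pivotal probabilities, and it requires an induction on scales and a gluing of two clusters conditioned to be disjoint. Here $S$ is deterministic, so the gluing involves only increasing events. The induction disappears too, because we need to hit a connected set rather than a prescribed point.

\paragraph{Organization of the article}
Section~\ref{sec:background} collects standard tools, and Section~\ref{sec:proof} proves Lemma~\ref{lem:diff}. No result of \cite{DRT} is used.

\section{Background}\label{sec:background}

\paragraph{Further notation}
The radius of a ball $b$ is denoted by $R_b$. A \emph{chain} from $X$ to $Y$ is a finite sequence of balls of $\eta$ in which consecutive balls intersect, the first meets $X$ and the last meets $Y$. We write $X\lrin{S}Y$ if $X\cap Y\ne\emptyset$ or if there is a chain from $X$ to $Y$ all of whose balls are contained in $S$. We omit $S$ when $S=\bbR^d$. This agrees with the earlier notation, since almost surely each bounded set meets finitely many balls of $\eta$.

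The letter $C$ stands for a finite constant that may change from line to line. All constants depend only on $d$ and $\mu$. In particular, they are uniform in $\lambda\in(\tl,2\tl]$, the range to which we will restrict.

\paragraph{FKG inequality, Mecke's and Russo's formulas}
We use three properties of Poisson processes, see \cite[Chapters 20, 4 and 19]{LP}. Increasing events $A,A'$ satisfy $\bbP_\lambda[A\cap A']\ge\bbP_\lambda[A]\,\bbP_\lambda[A']$. For measurable $F\ge0$,
\begin{equation}\label{eq:mecke}\tag{Mecke}
\bbE_\lambda\Big[\sum_{b\in\eta}F(b,\eta)\Big]=\lambda\int\bbE_\lambda[F(b,\eta\cup\{b\})]\,m(db).
\end{equation}
If an increasing event $A$ depends only on the balls that meet a fixed bounded set (a family of finite $m$-measure), then
\begin{equation}\label{eq:russo}\tag{Russo}
\frac{d}{d\lambda}\bbP_\lambda[A]=\int\bbP_\lambda[\eta\notin A,\ \eta\cup\{b\}\in A]\,m(db).
\end{equation}

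\paragraph{Insertion tolerance}
After a dilation of space, we may assume that $\mu([2,3])>0$. Let $\calD_x$ be the increasing event that $\eta$ has a ball with center in $\B_1^x$ and radius in $[2,3]$. Such a ball contains $\B_1^x$ and is contained in $\B_4^x$. Since $\tl>0$, we have $\bbP_\lambda[\calD_x]\ge 1/C$ for $\lambda>\tl$.

It follows that for all $X$, $S$ and every ball $b$, there is $x\in b$ such that
\begin{equation}\label{eq:cover}
\bbP_\lambda[X\lrin{S}b]\le C(1+R_b)^{d-1}\,\bbP_\lambda[X\lrin{S}\B_1^x]
\le C(1+R_b)^{d-1}\,\bbP_\lambda[X\lrin{S\cup\B_4^x}x].
\end{equation}
Indeed, if $X$ meets $b$, take $x\in X\cap b$. Otherwise, a chain from $X$ to $b$ meets $\partial b$, which is covered by $C(1+R_b)^{d-1}$ unit balls centered on $\partial b$. The first inequality is then a union bound. The second is FKG with the event $\calD_x$.

\paragraph{Markov property}
Let $X$ be closed and $S$ be open, with $S\setminus X$ bounded. The \emph{cluster of $X$ in $S$} is the union $\bC$ of $X$ and of the balls $b\in\eta$ such that $b\subset S$ and $X\lrin{S}b$. Conditionally on $\bC$, the balls of $\eta$ disjoint from $\bC$ form a Poisson process, whose intensity is the restriction of $\lambda m$ to such balls.

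To see this, let $\bC_0:=X$, and obtain $\bC_{k+1}$ by adding to $\bC_k$ the balls of $\eta$ that meet $\bC_k$ and lie in $S$. This step inspects only balls meeting $\bC_k$. By induction, given $\bC_0,\dots,\bC_{k+1}$, the balls disjoint from $\bC_k$ are still Poisson with the restricted intensity. Now stop at the first $k$ with $\bC_{k+1}=\bC_k$. This time is almost surely finite, and then $\bC_k=\bC$.

\section{Proof of Lemma~\ref{lem:diff}}\label{sec:proof}

We first derive Lemma~\ref{lem:diff} from two estimates, which are proved in the remaining subsections.

\subsection{Reduction to two lemmata}

Call \emph{domain} a bounded open set $S\ni0$ whose complement is connected. An \emph{exit} of $S$ is a ball $b\in\eta$ such that $b\not\subset S$ and $0\lrin{S}b$. Define
\[
\varphi_\lambda(S):=\int_{b\not\subset S}\bbP_\lambda[0\lrin{S}b]\,m(db),\qquad
\psi_\lambda(S):=\int_{b\not\subset S}(1+R_b)^{d-1}\,\bbP_\lambda[0\lrin{S}b]\,m(db).
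\]
Only balls meeting both $S$ and its complement contribute to these integrals. By \eqref{eq:mecke}, the expected number of exits of $S$ is $\lambda\varphi_\lambda(S)$.

\begin{lemma}\label{lem:psi}
There is $c_2>0$ such that $\psi_\lambda(S)\ge c_2$ for every domain $S$ and every $\lambda\in(\tl,2\tl]$.
\end{lemma}

\begin{lemma}\label{lem:compare}
There is $c_3>0$ such that $\varphi_\lambda(S)\ge c_3\,\psi_\lambda(S)$ for every domain $S$ and every $\lambda\in(\tl,2\tl]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
Put $c_1:=c_2c_3$. Since $\varphi_\lambda(S)$ is non-decreasing in $\lambda$, the two lemmata give $\varphi_\lambda(S)\ge c_1$ for every domain $S$ and every $\lambda>\tl$.

Let $\bC$ be the cluster of $\{x:\|x\|\ge r\}$ in $\bbR^d$, and let $\bS:=\bbR^d\setminus\bC$. The set $\bC$ is closed, and it is connected because $d\ge2$. The event $A:=\{0\lr\partial\B_r\}$ fails exactly when $0\in\bS$, and in that case $\bS$ is a domain. If moreover a ball $b\not\subset\bS$ satisfies $0\lrin{\bS}b$, then $\eta\cup\{b\}\in A$. Hence \eqref{eq:russo} and the Markov property yield
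\[
\theta_r'(\lambda)\ge\int\bbP_\lambda[0\in\bS,\ b\not\subset\bS,\ 0\lrin{\bS}b]\,m(db)
=\bbE_\lambda[\mathbf 1_{0\in\bS}\,\varphi_\lambda(\bS)]\ge c_1(1-\theta_r(\lambda)).\qedhere
\]
\end{proof}

From now on, $\lambda\in(\tl,2\tl]$ is fixed and dropped from the notation.

\subsection{Proof of Lemma~\ref{lem:psi}}

We use an inequality of Simon--Lieb type, as in \cite{DCT,Zie}. Let $\bC$ be the cluster of $\{0\}$ in $S$, so that $0\lrin{S}b$ means $b\cap\bC\ne\emptyset$. Take $r\ge1$ so large that $S\subset\B_{r/4}$.

Given a chain from $0$ to $\partial\B_r$, let $b$ be its last ball that meets $\bC$. Then $b\not\subset S$: otherwise $b\subset\bC$, so $b$ would not end the chain and the next ball would meet $\bC$ too. Thus $b$ is an exit, and it is connected to $\partial\B_r$ in $\bbR^d\setminus\bC$. Adding to $\eta$ a ball $b\not\subset S$ that meets $\bC$ changes neither $\bC$ nor the balls disjoint from $\bC$. So \eqref{eq:mecke} and the Markov property give
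\begin{align*}
\theta_r&\le\lambda\int_{b\not\subset S}\bbP[b\cap\bC\ne\emptyset,\ b\lrin{\bbR^d\setminus\bC}\partial\B_r]\,m(db)\\
&\le\lambda\int_{b\not\subset S}\bbP[0\lrin{S}b]\,\bbP[b\lr\partial\B_r]\,m(db).
\end{align*}

Consider a ball $b$ that meets $S$. If $R_b\le r/8$, then $b\subset\B_{r/2}$, and \eqref{eq:cover} with $X=\partial\B_r$ shows that $\bbP[b\lr\partial\B_r]\le C(1+R_b)^{d-1}\theta_{r/2}$. If $R_b>r/8$, then the center of $b$ is within $3R_b$ of the origin. These large balls have total $m$-measure at most $C\int_{r/8}^\infty R^d\mu(dR)\le Cr^{-d}$, since $\mu$ has a moment of order $2d\le4d-3$. Altogether,
\[
\theta_r\le C\psi(S)\,\theta_{r/2}+Cr^{-d}.
\]
In terms of $u_r:=r^{d-1}\theta_r$, there is therefore $c_2>0$, independent of $S$ and $\lambda$, such that
\[
u_r\le\frac{\psi(S)}{c_2}\,u_{r/2}+\frac Cr\qquad\text{for all large }r.
\]
If $\psi(S)<c_2$, this forces $u_{2^k}\to0$. But \eqref{eq:cover} with $X=\partial\B_{2r}$ gives $\bbP[\B_r\lr\partial\B_{2r}]\le Cu_r$ for $r\ge1$, which contradicts $\lambda>\tl$.\qed

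\subsection{A lower bound on connection probabilities}

When $S$ is a ball, Lemma~\ref{lem:psi} yields the following estimate.

\begin{lemma}\label{lem:connect}
There are $c_4>0$ and $t_0\ge4$ such that for every $t\ge t_0$, one can find $s\ge t$ with
\[
\bbP[0\lrin{\B_{4t}}y]\ge\frac{c_4}{t^{d-1}}\qquad\text{for all }y\in\partial\B_s.
\]
\end{lemma}

\begin{proof}
Let $t\ge4$, let $S$ be the interior of $\B_{2t}$, and set $q:=\sup_{\|y\|\ge t}\bbP[0\lrin{\B_{4t}}y]$. Every ball $b=\B_R^z$ contributing to $\psi(S)$ meets $\partial\B_{2t}$.

If $R\le t/2$, then $z$ lies in a shell of volume at most $CRt^{d-1}$, and every $x\in b$ satisfies $t\le\|x\|\le3t$. In particular $S\cup\B_4^x\subset\B_{4t}$, so \eqref{eq:cover} gives $\bbP[0\lrin{S}b]\le C(1+R)^{d-1}q$. If $R>t/2$, then $\|z\|\le5R$, and we bound the probability by $1$. By Lemma~\ref{lem:psi},
\[
c_2\le\psi(S)\le Cq\,t^{d-1}\int_0^\infty(1+R)^{2d-1}\mu(dR)+C\int_{t/2}^\infty(1+R)^{2d-1}\mu(dR).
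\]
The first integral is finite, and the last term is at most $c_2/2$ once $t$ exceeds some constant $t_0$. Then $q\ge t^{1-d}/C$, so the desired bound holds for one point $y$ with $\|y\|\ge t$. By rotation invariance, it holds on the whole sphere of radius $s:=\|y\|$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compare}}

Fix a ball $b=\B_R^z\not\subset S$. Put $t:=2R+t_0$, and let $s\ge t$ be given by Lemma~\ref{lem:connect}. Let $N_{z,R}$ be the number of exits of $S$ whose center lies in $\B_{5t}^z$. We claim that
\begin{equation}\label{eq:key}
\bbP[0\lrin{S}b]\le C(1+R)^{2d-2}\,\bbE[N_{z,R}].
\end{equation}

Choose $x\in b$ as in \eqref{eq:cover}, with $X=\{0\}$. The complement of $S$ is connected and unbounded, and it contains a point within distance $2R\le s$ of $x$. It therefore contains a point $y$ with $\|y-x\|=s$. Consider the three increasing events
\[
\{0\lrin{S}\B_1^x\},\qquad\calD_x,\qquad\{x\lrin{\B_{4t}^x}y\}.
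\]
When they all occur, there is a chain from $0$ to $y$, each of whose balls is contained in $S$ or in $\B_{4t}^x$. Since $y\notin S$, this chain has a first ball not contained in $S$. That ball is an exit, and it lies in $\B_{4t}^x\subset\B_{5t}^z$. By FKG and Lemma~\ref{lem:connect},
\[
\bbE[N_{z,R}]\ge\bbP[N_{z,R}\ge1]\ge\bbP[0\lrin{S}\B_1^x]\cdot\bbP[\calD_x]\cdot\frac{c_4}{t^{d-1}}.
\]
Together with the first inequality in \eqref{eq:cover}, this proves \eqref{eq:key}.

For fixed $R$, each exit is counted in $N_{z,R}$ for a set of centers $z$ of volume $|\B_{5t}|\le C(1+R)^d$. Thus $\int\bbE[N_{z,R}]\,dz\le C(1+R)^d\,\lambda\varphi(S)$. Multiplying \eqref{eq:key} by $(1+R)^{d-1}$ and integrating over $b\not\subset S$, we obtain
\[
\psi(S)\le C\varphi(S)\int_0^\infty(1+R)^{(d-1)+(2d-2)+d}\,\mu(dR).
\]
The exponent equals $4d-3$, so the integral is finite by \eqref{eq:moment}.\qed

\begin{remark}
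The last line is the only place where the full assumption \eqref{eq:moment} is needed; a moment of order $2d$ suffices everywhere else. The hypothesis $\lambda>\tl$ enters Lemma~\ref{lem:psi} only through the fact that annulus crossing probabilities stay away from zero, and their actual lower bound plays no role. This is why the constants do not degenerate as $\lambda\downarrow\tl$.
\end{remark}

\begin{thebibliography}{OSSS05}

\bibitem[ATT18]{ATT}
D.~Ahlberg, V.~Tassion and A.~Teixeira.
Sharpness of the phase transition for continuum percolation in $\bbR^2$.
\emph{Probab. Theory Related Fields} 172 (2018), 525--581.

\bibitem[CK25]{CK}
A.~Caicedo and L.~Kolesnikov.
Sharpness of the percolation phase transition for weighted random connection models.
arXiv:2512.21742.

\bibitem[DT22]{DT}
B.~Dembin and V.~Tassion.
Almost sharp sharpness for Poisson Boolean percolation.
arXiv:2209.00999.

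\bibitem[DRT20]{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion.
Subcritical phase of $d$-dimensional Poisson-Boolean percolation and its vacant set.
\emph{Ann. H. Lebesgue} 3 (2020), 677--700. arXiv:1805.00695.

\bibitem[DCT16]{DCT}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
\emph{Comm. Math. Phys.} 343 (2016), 725--745.

\bibitem[Gil61]{Gil}
E.~N.~Gilbert.
Random plane networks.
\emph{J. Soc. Indust. Appl. Math.} 9 (1961), 533--543.

\bibitem[Gou08]{Gou}
J.-B.~Gou\'er\'e.
Subcritical regimes in the Poisson Boolean model of continuum percolation.
\emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem[GT19]{GT}
J.-B.~Gou\'er\'e and M.~Th\'eret.
Equivalence of some subcritical properties in continuum percolation.
\emph{Bernoulli} 25 (2019), 3714--3733.

\bibitem[Hal85]{Hal}
P.~Hall.
On continuum percolation.
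\emph{Ann. Probab.} 13 (1985), 1250--1266.

\bibitem[LPY21]{LPY}
G.~Last, G.~Peccati and D.~Yogeshwaran.
Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees.
arXiv:2101.07180.

\bibitem[LP17]{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[MR96]{MR}
R.~Meester and R.~Roy.
\emph{Continuum Percolation}.
Cambridge University Press, 1996.

\bibitem[OSSS05]{OSSS}
R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio.
Every decision tree has an influential variable.
\emph{Proc. 46th IEEE FOCS} (2005), 31--39.

\bibitem[Zie18]{Zie}
S.~Ziesche.
Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\bbR^d$.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 866--878.

\end{thebibliography}

\end{document}
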